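\documentclass[aip,amsmath,amssymb,onecolumn]{revtex4-1}
\usepackage{bm}
\newcommand{\mean}[1]{\left\langle #1\right\rangle}
\newcommand{\cL}{\mathcal L}
\newcommand{\cV}{\mathcal V}

\begin{document}

\title{Cutoff-free Casimir-like forces and shape selection in the homogeneous cooling state of a granular fluid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The fluctuation-induced stress of a freely cooling granular fluid in a periodic cell is obtained from fluctuating hydrodynamics, to leading order in the dissipation, for disks and spheres in a cell of any shape. The stress is dominated by the convective momentum flux, which the existing theory omits. It does not depend on the cutoff, and it derives from a shape potential given by a ratio of two Helmholtz determinants. It is proved that the forces drive every stable rectangular cell towards the square or the cube, and that the force per unit area on a wall decreases strictly with the length normal to it. However, the square and the cube are only saddle points: they are unstable to shear, and for disks the optimal cell is hexagonal. For a dilute gas of $N$ grains, a weakly nonlinear expansion continues the force through the shear instability, where it crosses over from order $N^{-1}$ to order $N^{-1/2}$ with an explicit scaling function.
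\end{abstract}

\maketitle

\section{Introduction}

A fluctuating field exerts forces on the boundaries that restrict its modes. Casimir found this effect for the electromagnetic vacuum \cite{casimir}, and it has a counterpart in any medium with correlations that extend over the size of the system \cite{kardar}. In an equilibrium fluid this usually requires a critical point. Out of equilibrium, long-range correlations are common. In a sheared liquid, for example, the convective momentum flux of the velocity fluctuations gives a pressure that depends on the size of the system \cite{wada,ortiz}.

In granular matter, such forces were identified between intruders in a randomly driven fluid \cite{cattuto,shaebani}. Jim\'enez Oliva, Rodriguez-Lopez, and Khalil \cite{jrk} (JRK in the following) then considered the homogeneous cooling state (HCS) of a dilute gas in a periodic box. Their simulations show that the forces per unit length on the two pairs of ``virtual'' walls differ unless the box is a square. They attributed the effect to the viscous stress and obtained for disks, with a microscopic cutoff and several approximations,
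\begin{equation}\label{eq:jrk}
f_{11}^{\rm JRK}\simeq-\frac{(3\eta+\kappa)\eta\zeta_0}{16(2\eta+\kappa)}\,
\frac{\cL_1+\cL_2}{\cL_1\cL_2}\,\frac{\cL_1^2-\cL_2^2}{\cL_1^2+\cL_2^2},
\end{equation}
in the notation defined below. They concluded that fluctuations stabilize the square, and expected a similar effect in three dimensions. To our knowledge, this is the only calculation of the force so far.

In this article we show that the leading force has another origin, and we compute it without approximating the sum over modes. The momentum that crosses a wall includes the convective part $mn\,u_iu_j$, where $\bm u$ is the flow field. In the HCS, transverse velocity fluctuations lie above equipartition and longitudinal ones lie below it, so this flux is anisotropic in an anisotropic cell. The resulting stress, Eq.~\eqref{eq:main}, contains no cutoff. When the cell is a fixed fraction of the critical size, it exceeds the viscous contribution by a factor of the order of the inverse dissipation. It applies to disks and spheres, to oblique cells, and beyond the dilute limit. We also find that Eq.~\eqref{eq:jrk} is produced by an anisotropic truncation of the sum over modes.

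Several ingredients are known. The velocity correlations of the HCS were obtained in Refs.~\onlinecite{vn97,vn98,brey09,jrk}. Their contribution to the total energy, which involves the trace of the convective flux, was studied in Refs.~\onlinecite{britoernst,brey06}. The deterministic saturation of the shear instability was worked out for disks by Soto, Mareschal, and Malek Mansour \cite{soto}. The use of theta functions to optimize determinants over flat tori is classical \cite{montgomery,ops,faulhuber}. What is new here is the anisotropic stress, its potential, the consequences for the shape of the cell, and the crossover of the force at the instability.

Section~\ref{sec:fh} states the hydrodynamic model, and Sec.~\ref{sec:sc} gives the correlations that are needed. The force and its properties are derived in Sec.~\ref{sec:cas}, and the neighborhood of the instability is treated in Sec.~\ref{sec:crit}. Section~\ref{sec:disc} discusses the results and their limits. Technical steps are collected in four appendices.

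\section{Fluctuating hydrodynamics}\label{sec:fh}

We consider $N$ smooth hard disks ($d=2$) or spheres ($d=3$) of mass $m$ and diameter $\sigma$, with coefficient of normal restitution $\alpha$ and zero total momentum.

\subsection{Homogeneous cooling state}

The HCS has uniform density $n_H$ and temperature $T_H(t)$. As in Ref.~\onlinecite{jrk}, lengths are measured in units of $\lambda=1/(n_H\sigma^{d-1})$, velocities in units of $v_0=\sqrt{2T_H/m}$, and time by $ds=v_0\,dt/\lambda$. Then $\partial_sT_H=-\zeta_0T_H$, where the cooling rate $\zeta_0$ is of order $1-\alpha$.

The periodic images of the cell form a lattice $\Gamma$, and the cell has dimensionless volume $\cV$. The wave vectors satisfy $\bm k\cdot\bm\ell\in2\pi\mathbb Z$ for all $\bm\ell\in\Gamma$. We call $q$ the smallest nonzero wave number. A rectangular cell has sides $\cL_1,\dots,\cL_d$ and $q=2\pi/\max_i\cL_i$.

The pressure is $p=nTZ(n)$, and the local cooling rate is $\zeta(n,T)\propto T^{1/2}$. We define
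\begin{equation}
a=\frac{\partial\ln p}{\partial\ln n},\qquad g=\frac{\partial\ln\zeta}{\partial\ln n}.
\end{equation}
For the dilute gas, $Z=a=g=1$. In Enskog theory \cite{garzo}, both $Z-1$ and $\zeta$ are proportional to $n$ times the pair correlation at contact, which increases with $n$. Hence $g\ge1$ and
\begin{equation}\label{eq:2ga}
a=1+g\,\frac{Z-1}{Z}<2g .
\end{equation}

\subsection{Fluctuating Navier-Stokes equations}

Let $\delta\rho$, $\delta\bm\omega$, and $\delta p$ be the fluctuations of density, velocity, and pressure in units of $n_H$, $v_0$, and $n_HT_H$. For a dilute gas, $\delta p$ is the energy fluctuation $\delta\epsilon$ of JRK. All Fourier series are normalized as
\begin{equation}
\delta\bm\omega(\bm r)=N^{-1/2}\sum_{\bm k}\delta\bm\omega(\bm k)\,e^{i\bm k\cdot\bm r}.
\end{equation}
The velocity has a transverse part $\delta\bm\omega_\perp$ and a longitudinal part $\delta\phi=-i\hat{\bm k}\cdot\delta\bm\omega$, where $\hat{\bm k}=\bm k/k$. The linearized equations are \cite{vn98,brey11,jrk}
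\begin{align}
\partial_s\delta\bm\omega_\perp&=-\nu_\perp\delta\bm\omega_\perp+\bm W_\perp,\label{eq:l0}\\
\partial_s\delta\rho&=k\,\delta\phi,\label{eq:l1}\\
\partial_s\delta\phi&=-\nu\,\delta\phi-\tfrac k2\,\delta p+W_\parallel,\label{eq:l2}\\
\partial_s\delta p&=\beta\,\delta\rho+ck\,\delta\phi-\gamma\,\delta p+\mathcal E,\label{eq:l3}
\end{align}
with
\begin{gather}
\nu_\perp=\eta k^2-\frac{\zeta_0}2,\qquad
\nu=\eta_lk^2-\frac{\zeta_0}2,\qquad
\gamma=\frac2d\kappa k^2+\frac{\zeta_0}2,\\
\beta=Z\Big(a\gamma-g\zeta_0-\frac2d\mu k^2\Big),\qquad
c=Z\Big(a+\frac{2Z}d\Big)+O(\zeta_0).
\end{gather}
Here $\eta$ and $\eta_l$ are the shear and longitudinal viscosities, $\kappa$ is the thermal conductivity, and $\mu=O(\zeta_0)$ is the diffusive heat conductivity. In the dilute gas $\eta_l=2(d-1)\eta/d$.

The noises are independent and centered. Each has an autocorrelation $Q\,e^{-|s|/\tau}/(2\tau)$, where $\tau$ does not depend on $k$ and stays bounded as $\alpha\to1$. We write $\tau_w$ for the components of $\bm W$ and $\tau_p$ for $\mathcal E$. The intensities are
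\begin{equation}\label{eq:Q}
Q_\perp=\eta k^2,\qquad Q_\parallel=\eta_lk^2,\qquad Q_p=\frac{8Z^2\kappa}{d^2}k^2,
\end{equation}
each up to a $k$-independent factor $1+O(\zeta_0)$. In addition, $\mathcal E$ may contain a white noise of intensity $Q_0=O(\zeta_0^2)$, due to fluctuations of the cooling rate. This covers the colored noise of Brey, Maynar, and Garc\'ia de Soria \cite{brey09,brey11} used by JRK. With $\tau_w=\tau_p=0$ it also covers the Landau-Lifshitz noise used at finite density \cite{vn97,vn98}.

The shear modes are stable when
\begin{equation}
q>k_m\equiv\sqrt{\zeta_0/(2\eta)} ,
\end{equation}
and we call such cells stable. We assume that the heat mode does not become unstable first, that is, $\beta>0$ for $k\ge k_m$. For the dilute gas this means $2(\kappa-\mu)>d\eta$, which holds at small dissipation because $\kappa/\eta\simeq4$ for disks and $15/4$ for spheres.

\section{Spatial correlations}\label{sec:sc}

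\subsection{Structure factors}

We write the stationary velocity correlations as
\begin{equation}\label{eq:Sdef}
2\mean{\delta\omega_i\,\delta\omega_j^*}=S_\parallel\,\hat k_i\hat k_j+S_\perp\,(\delta_{ij}-\hat k_i\hat k_j),
\end{equation}
so that equipartition corresponds to $S_\parallel=S_\perp=1$. The characteristic polynomial of Eqs.~\eqref{eq:l1}--\eqref{eq:l3} is $P(z)=z^3+c_1z^2+c_2z+c_3$, with
\begin{equation}
c_1=\nu+\gamma,\qquad c_2=\nu\gamma+\tfrac12ck^2,\qquad c_3=\tfrac12\beta k^2 .
\end{equation}
Let $\Delta=c_1c_2-c_3$ and $\hat P(\tau)=1+c_1\tau+c_2\tau^2+c_3\tau^3$. Appendix~\ref{app:S} shows that $\mean{\delta\phi\,\delta\rho^*}=0$ and
\begin{align}
S_\perp&=\frac{Q_\perp}{\nu_\perp(1+\tau_w\nu_\perp)},\label{eq:Sperp}\\
S_\parallel&=\frac{Q_\parallel}{\Delta}\,\frac{c_2+\tau_wc_3+\gamma^2(1+\tau_wc_1)}{\hat P(\tau_w)}
+\frac{k^2}{4\Delta}\left[Q_p\frac{1+\tau_pc_1}{\hat P(\tau_p)}+Q_0\right],\label{eq:Spar}\\
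k\mean{\delta\phi\,\delta p^*}&=Q_\parallel\frac{1+\tau_w\gamma}{\hat P(\tau_w)}-\nu S_\parallel .\label{eq:cross}
\end{align}

\subsection{Correlations for small dissipation}

Hydrodynamics requires $q\ll1$, and stability then requires $\zeta_0<2\eta q^2$. We therefore take $q\to0$ with the shape of the cell fixed and $k_m\le r_0q$, where $0<r_0<1$ is a constant. The case of main interest is that of fixed $k_m/q$, for which $q^2\sim\zeta_0$.

The correlations will be summed over many modes, so the errors must be controlled together with their derivatives. Set $k_*=r_0^{1/2}q$. We write $R=O_j$ if
\begin{equation}\label{eq:order}
\left|(k\partial_k)^lR(k)\right|\le C_l\,k^j,\qquad l=0,1,2,\dots,
\end{equation}
for $k\ge k_*$ in the range where $R$ is defined, with constants independent of $q$ and $\zeta_0$. For $k$ up to a sufficiently small constant $\Lambda$, Appendix~\ref{app:S} gives
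\begin{equation}\label{eq:small}
S_\perp=\frac{k^2}{k^2-k_m^2}+O_2,\qquad
S_\parallel=\frac{k^2}{k^2+k_0^2}+O_2,\qquad
k\mean{\delta\phi\,\delta p^*}=O_2,
\end{equation}
where
\begin{equation}\label{eq:k0}
k_0^2=\frac{Z(2g-a)\,\zeta_0}{2cD},\qquad D=\eta_l+\frac{4Z^2\kappa}{d^2c}.
\end{equation}
By Eq.~\eqref{eq:2ga}, $k_0^2>0$. For the dilute gas the leading terms agree with those of JRK, with $k_0^2=d^2\zeta_0/\{4[(d-1)(d+2)\eta+2\kappa]\}$. This gives $k_0^2/k_m^2\simeq1/6$ for disks and $9/35$ for spheres.

\section{Casimir-like forces}\label{sec:cas}

\subsection{Second order momentum flux}

The force on a virtual wall is the momentum that crosses it per unit time, which is also what JRK measured. It is given by the full momentum flux
\begin{equation}
\Pi_{ij}=mn\,u_iu_j+P_{ij},
\end{equation}
where $P_{ij}$ is the pressure tensor in the local rest frame. We define the Casimir-like stress $f_{ij}$ as the traceless part of $\mean{\Pi_{ij}}/(n_HT_H)$. In a rectangular cell, $f_{ii}$ (no summation) is the excess force per unit area on the wall normal to direction $i$.

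For a dilute gas nothing is lost by removing the trace. The trace of $\Pi_{ij}$ is then exactly twice the kinetic energy density, so it has no fluctuation correction when $T_H$ is defined from the total energy. At finite density we consider only the traceless part.

Like JRK, we expand the Navier-Stokes form of $P_{ij}$ to second order and take the random stress to have zero mean. The hydrostatic pressure and the bulk viscosity do not contribute to $f_{ij}$. Writing the fluctuation of the shear viscosity as $\eta_\rho\delta\rho+\eta_p\delta p$, we have
\begin{equation}
f_{ij}=2\mean{\delta\omega_i\delta\omega_j-\frac{\delta_{ij}}d|\delta\bm\omega|^2}
-2\mean{(\eta_\rho\delta\rho+\eta_p\delta p)\Big(\partial_i\delta\omega_j+\partial_j\delta\omega_i-\frac2d\delta_{ij}\nabla\cdot\delta\bm\omega\Big)} .
\end{equation}
In Fourier space, with $Y_{ij}=\hat k_i\hat k_j-\delta_{ij}/d$, this becomes
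\begin{equation}\label{eq:sum}
Nf_{ij}=\sum_{\bm k\ne0}\chi(k/\Lambda)\,Y_{ij}\left[S_\parallel-S_\perp+4\eta_p\,k\mean{\delta\phi\,\delta p^*}\right].
\end{equation}
The coarse-graining function $\chi$ is smooth, equals $1$ on $[0,1/2]$, and vanishes beyond $1$. It depends only on $|\bm k|$ because the fluid is locally isotropic. For the dilute gas $\eta_p=\eta/2$, and the last term of Eq.~\eqref{eq:sum} is the one kept by JRK.

\subsection{Removal of the cutoff}

The sum \eqref{eq:sum} has of order $(\Lambda/q)^d$ terms, but they cancel strongly because $Y_{ij}$ has zero angular mean. The following statement is proved in Appendix~\ref{app:sum}.

\emph{Cancellation lemma.} Let $R=O_j$ on $[k_*,\infty)$. Let $M(k)$ range over a family of multipliers that are uniformly $O_0$ and make the sum below absolutely convergent. Then
\begin{equation}\label{eq:lemma}
\Big|\sum_{\bm k\ne0}M(k)R(k)Y_{ij}\Big|\le Cq^{\,j},
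\end{equation}
where $C$ depends only on the shape of the cell, on $r_0$, and on the order and constants in Eq.~\eqref{eq:order}. If $M\to1$ pointwise, the sum tends to a limit, denoted by $\sum^{\rm reg}$, which is the same for all such families. For $M=\chi(k/\Lambda)$, the limit is approached faster than any power of $q/\Lambda$.

We apply Eq.~\eqref{eq:lemma} to the $O_2$ terms of Eq.~\eqref{eq:small}, multiplied by $\chi$, and the rest of the lemma to the leading terms. This gives the main result:
\begin{equation}\label{eq:main}
\boxed{\;Nf_{ij}=F_{ij}+O(q^2),\qquad
F_{ij}=-\sum_{\bm k\ne0}^{\rm reg}\Big(k_ik_j-\frac{k^2}d\delta_{ij}\Big)\left[\frac1{k^2-k_m^2}-\frac1{k^2+k_0^2}\right].\;}
\end{equation}
The tensor $F_{ij}$ depends only on the shape of the cell and on the ratios $k_m/q$ and $k_0/q$. The cutoff, the color of the noise, and the whole viscous term affect only the $O(q^2)$ remainder.

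By the same lemma, adding any further kernel of type $O_2$ to Eq.~\eqref{eq:sum} leaves $F_{ij}$ unchanged. This is the type expected of Burnett terms. It also includes any contribution from the kinetic range $k>\Lambda/2$ that is smooth in the sense of Eq.~\eqref{eq:order}. In the rest of this section, $f_{ij}$ stands for its leading value $F_{ij}/N$.

\subsection{Shape potential}

The bracket in Eq.~\eqref{eq:main} equals $\int_0^\infty dt\,w(t)e^{-tk^2}$, where
\begin{equation}
w(t)=e^{k_m^2t}-e^{-k_0^2t}>0 .
\end{equation}
The positivity of $w$ is the source of all the inequalities below. Poisson summation gives
\begin{align}
\Theta(t)&\equiv\sum_{\bm k\ne0}e^{-tk^2}=\frac{\cV}{(4\pi t)^{d/2}}\sum_{\bm\ell\in\Gamma}e^{-\ell^2/4t}-1,\label{eq:Theta}\\
K_{ij}(t)&\equiv\sum_{\bm k\neq0}k^2Y_{ij}\,e^{-tk^2}
=-\frac{\cV}{4t^2(4\pi t)^{d/2}}\sum_{\bm\ell\in\Gamma}\Big(\ell_i\ell_j-\frac{\ell^2}d\delta_{ij}\Big)e^{-\ell^2/4t}.
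\end{align}
Thus $K_{ij}$ vanishes exponentially as $t\to0$, and $|K_{ij}(t)|\le Ce^{-q^2t}$ for all $t>0$. With the multiplier $M=e^{-t_0k^2}$, the sum in Eq.~\eqref{eq:main} is $\int_0^\infty dt\,w(t)K_{ij}(t+t_0)$. Since $q>k_m$, dominated convergence as $t_0\to0$ yields
\begin{equation}\label{eq:heat}
F_{ij}=-\int_0^\infty dt\,w(t)K_{ij}(t).
\end{equation}

Now define
\begin{equation}\label{eq:U}
U(\Gamma)=\frac12\int_0^\infty\frac{dt}t\,w(t)\left[\Theta(t)-\frac{\cV\,\bm 1_{t<1}}{(4\pi t)^{d/2}}\right].
\end{equation}
By Eq.~\eqref{eq:Theta}, the integral converges for every stable cell. The subtracted term does not depend on the shape. Since $\int_0^\infty dt\,w\,e^{-tk^2}/t=\ln[(k^2+k_0^2)/(k^2-k_m^2)]$, Eq.~\eqref{eq:U} is a regularized form of
\begin{equation}
\frac12\ln\frac{\det'(-\nabla^2+k_0^2)}{\det'(-\nabla^2-k_m^2)},
\end{equation}
where the primes exclude $\bm k=0$.

An infinitesimal traceless strain $\bm\ell\to(1+E)\bm\ell$ changes $k^2$ by $-2\sum_{ij}E_{ij}k_ik_j$, and hence changes $\Theta$ by $2t\sum_{ij}E_{ij}K_{ij}$. Comparison with Eq.~\eqref{eq:heat} gives
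\begin{equation}\label{eq:work}
\sum_{ij}F_{ij}E_{ij}=-dU .
\end{equation}
The virtual work done by the fluid is $NT_H\sum_{ij}f_{ij}E_{ij}=-T_H\,dU$. Although the HCS is not an equilibrium state, its Casimir-like stress therefore derives from the potential $T_HU$ at fixed volume and temperature.

\subsection{Casimir forces for a rectangular system in any dimension}\label{sec:rect}

Let $\vartheta(x)=\sum_{n\in\mathbb Z}e^{-\pi xn^2}$, $h(x)=-x\vartheta'(x)/\vartheta(x)$, and $x_i=\cL_i^2/(4\pi t)$. In a rectangular cell the sums factorize, with
\begin{equation}
\sum_{k_i}e^{-tk_i^2}=\sqrt{x_i}\,\vartheta(x_i),\qquad
\sum_{k_i}k_i^2e^{-tk_i^2}=\frac{\sqrt{x_i}\,\vartheta(x_i)}t\Big[\frac12-h(x_i)\Big].
\end{equation}
Equation~\eqref{eq:heat} becomes
\begin{equation}\label{eq:rect}
f_{ii}=\frac{\cV}{N}\int_0^\infty\frac{w(t)\,dt}{t\,(4\pi t)^{d/2}}\,
\Big[h(x_i)-\frac1d\sum_{j=1}^dh(x_j)\Big]\prod_{l=1}^d\vartheta(x_l).
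\end{equation}
Appendix~\ref{app:theta} proves that, for all $x>0$,
\begin{equation}\label{eq:h}
0<h<\tfrac12,\qquad -xh'>h\left(\tfrac12-h\right)>0 .
\end{equation}
Three properties follow for $\alpha<1$. They hold for all stable rectangular cells, whatever their aspect ratios.

(i) \emph{If $\cL_i>\cL_j$, then $f_{ii}<f_{jj}$. Hence the stress vanishes only for the square or the cube.} Indeed, $h$ is strictly decreasing, so the integrand of $f_{ii}-f_{jj}$ is negative for every $t$.

(ii) \emph{At fixed density and fixed other sides, $f_{11}$ is strictly decreasing in $\cL_1$.} The ratio $\cV/N$ is then constant. The integrand of Eq.~\eqref{eq:rect} depends on $\cL_1$ only through the factor $\vartheta(x_1)[h(x_1)-\bar h]$, where $\bar h<1/2$ is the mean of $h(x_j)$ over $j\ne1$. By Eq.~\eqref{eq:h},
\begin{equation}
x\partial_x\left[\vartheta\,(h-\bar h)\right]=\vartheta\left[xh'+h(\bar h-h)\right]<0 .
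\end{equation}

(iii) \emph{At fixed volume, $U$ is strictly convex in the variables $\ln\cL_i$, and its only minimum among rectangular cells is the square or the cube.} The function $\ln\vartheta$ is strictly convex in $\ln x$, because its derivative $-h$ increases. Therefore $1+\Theta=\cV(4\pi t)^{-d/2}\exp\sum_l\ln\vartheta(x_l)$ is strictly convex for every $t$, and so is $U$. The stable cells form a convex set in these variables, and symmetry under permutations places the minimum at equal sides.

These statements establish the three-dimensional effect anticipated by JRK.

\subsection{Oblique cells}

The conclusion changes when the angles of the cell can vary.

(iv) \emph{Every stable rectangular cell is a strict local maximum of $U$ along a simple shear. In particular, the square and the cube are saddle points.} Replace the edge $\cL_2\bm e_2$ by $\cL_2\bm e_2+\xi\cL_1\bm e_1$. The wave vectors then have $k_1=2\pi n_1/\cL_1$ and $k_2=2\pi(n_2-\xi n_1)/\cL_2$, with integer $n_1$ and $n_2$. Those with $n_1=0$ are unchanged, and the others have $k\ge2\pi/\cL_1$, so the cell remains stable. Poisson summation over $n_2$ gives
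\begin{equation}
\sum_{n_2}e^{-tk_2^2}=\sqrt{x_2}\sum_{l\in\mathbb Z}e^{-\pi x_2l^2}\cos(2\pi ln_1\xi).
\end{equation}
Thus $1+\Theta$ is a cosine series in $\xi$ with positive coefficients. Since $w>0$, it follows that $U(\xi)<U(0)$ for every noninteger $\xi$, and that $U''(0)<0$.

(v) \emph{Among all stable planar cells of given area, $U$ is smallest for the hexagonal cell, and only for it.} Montgomery's theorem \cite{montgomery} states that, for each $t>0$, the sum $\sum_{\bm k}e^{-tk^2}$ over a planar lattice of given density is minimized by the triangular lattice, uniquely up to rotations. The reciprocal of a triangular lattice is triangular. It also has the largest $q$ at given area, so the hexagonal cell is stable whenever any cell is. Integrating Montgomery's inequality against $w(t)/t$ proves the claim.

\subsection{Explicit force for a rectangular system ($d=2$)}

For disks, one of the two sums can be carried out. Define
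\begin{equation}
G_n(z)=\frac{\cL_1\,(2q_n^2+z)}{2\sqrt{q_n^2+z}}\,\coth\Big(\frac{\cL_1}2\sqrt{q_n^2+z}\Big),\qquad q_n=\frac{2\pi n}{\cL_2}.
\end{equation}
Then $f_{22}=-f_{11}$, and Appendix~\ref{app:2d} gives
\begin{equation}\label{eq:2d}
Nf_{11}=\frac{k_m\cL_1}4\cot\frac{k_m\cL_1}2-\frac{k_0\cL_1}4\coth\frac{k_0\cL_1}2
+\frac{(k_m^2+k_0^2)\cL_1\cL_2}{8\pi}+\sum_{n=1}^\infty\left[G_n(-k_m^2)-G_n(k_0^2)\right].
\end{equation}
The terms of the series are $O(n^{-3})$. This expression replaces Eq.~\eqref{eq:jrk}. Well below the critical size, its first order in $k_m^2$ and $k_0^2$ is
\begin{equation}\label{eq:2dsmall}
Nf_{11}\simeq-\frac{(k_m^2+k_0^2)\cL_1^2}{24}\left[1-\frac3{\pi r}-6\sum_{n=1}^\infty\frac1{\sinh^2(\pi nr)}\right],\qquad r=\frac{\cL_1}{\cL_2}.
\end{equation}
As a check, the bracket vanishes at $r=1$ by the classical identity $\sum_{n\ge1}\sinh^{-2}(\pi n)=1/6-1/(2\pi)$.

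\section{Casimir-like forces at the shear instability}\label{sec:crit}

Consider a rectangular cell of fixed shape in which $\cL_1$ is strictly the longest side. Let
\begin{equation}
\varepsilon=1-q^2/k_m^2 ,
\end{equation}
which is negative for a stable cell. As $\varepsilon\to0^-$, the two terms $\bm k=\pm q\bm e_1$ dominate Eq.~\eqref{eq:main}, and
\begin{equation}\label{eq:pole}
f_{11}\simeq-\frac{2(d-1)}{d\,N|\varepsilon|}.
\end{equation}
Nonlinear terms must cut off this divergence. We include them for the dilute gas by the usual adiabatic elimination of the fast modes. This is a formal asymptotic expansion, for which we do not give error bounds. We take $N\to\infty$ with $X=\varepsilon\sqrt N$ fixed, and then keep the leading order in the dissipation.

\subsection{Amplitude equation}

The critical flow is perpendicular to $\bm e_1$ and varies only along $\bm e_1$, so it does not advect itself. Sound crosses the cell in a time of order $q^{-1}\ll\zeta_0^{-1}$, so the pressure is uniform, as in Ref.~\onlinecite{meerson}. We use this pressure to define $T_H$, which changes the result only at higher order. Then $\theta=T/T_H=n_H/n$. In the mass coordinate $dy=dr_1/\theta$, the Navier-Stokes equations for $\bm\omega=\bm u_\perp/v_0$ and $\theta$ read
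\begin{align}
\partial_s\bm\omega&=\frac{\bar\zeta}2\,\bm\omega+\eta\,\partial_y\big(\theta^{-1/2}\partial_y\bm\omega\big),\label{eq:nl1}\\
\frac{d+2}2\,\partial_s\theta&=\frac d2\big(\bar\zeta\theta-\zeta_0\theta^{1/2}\big)+2\eta\,\theta^{-1/2}|\partial_y\bm\omega|^2+\kappa\,\partial_y\big(\theta^{-1/2}\partial_y\theta\big).\label{eq:nl2}
\end{align}
The length of the cell is fixed, so $\theta$ has mean $1$ over $y$. This condition determines $\bar\zeta=-\partial_s\ln T_H$.

Put $\bm\omega=\bm Ae^{iqy}+{\rm c.c.}$, with $\bm A\in\mathbb C^{d-1}$, and $\theta=1+(Be^{2iqy}+{\rm c.c.})$. At threshold, $\zeta_0=2\eta q^2$. To second order in $\bm A$, the mean and the stationary second harmonic of Eq.~\eqref{eq:nl2} are
\begin{equation}
\frac d2(\bar\zeta-\zeta_0)+4\eta q^2|\bm A|^2=0,\qquad
\Big(\frac d4\zeta_0-4\kappa q^2\Big)B-2\eta q^2\bm A\cdot\bm A=0 .
\end{equation}
Hence
\begin{equation}
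\bar\zeta=\zeta_0\Big(1-\frac4d|\bm A|^2\Big),\qquad B=-2b\,\bm A\cdot\bm A,\qquad b=\frac{2\eta}{8\kappa-d\eta},
\end{equation}
with $b\simeq1/15$ for disks and $2/27$ for spheres.

The first harmonic of Eq.~\eqref{eq:nl1} is $\partial_s\bm A=(\bar\zeta/2-\eta q^2)\bm A-\frac12\eta q^2B\bm A^*$. We add the noise of Eq.~\eqref{eq:l0}, which is white on the slow time scale, and obtain
\begin{equation}\label{eq:amp}
\partial_s\bm A=-\frac{\zeta_0}2\frac{\partial\Psi}{\partial\bm A^*}+\frac{\bm W_\perp}{\sqrt N},\qquad
\Psi=-\varepsilon|\bm A|^2+\frac2d|\bm A|^4-\frac b2|\bm A\cdot\bm A|^2 .
\end{equation}
The noise term has intensity $\eta q^2/N=\zeta_0/(2N)$ per component. The stationary probability density of $\bm A$ is therefore proportional to $e^{-2N\Psi}$.

\subsection{Crossover of the force}

The critical modes have $|\bm A|^2\sim N^{-1/2}$, while the other modes still contribute $O(1/N)$ to the stress. The convective flux of the critical modes has zero $11$ component and trace $4|\bm A|^2$, so $f_{11}=-(4/d)\mean{|\bm A|^2}$. Rescaling $u=\sqrt N|\bm A|^2$ gives
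\begin{equation}\label{eq:cross2}
f_{11}\simeq-N^{-1/2}\,\mathcal F_d(\varepsilon\sqrt N).
\end{equation}

For disks, $u\ge0$ has the weight $e^{2Xu-(2-b)u^2}$, and
\begin{equation}
\mathcal F_2(X)=\frac2{\sqrt{2-b}}\left[\tilde X+\frac{e^{-\tilde X^2}}{\sqrt\pi\,{\rm erfc}(-\tilde X)}\right],\qquad \tilde X=\frac X{\sqrt{2-b}} .
\end{equation}
For spheres, introduce $A_\pm=(A_2\pm iA_3)/\sqrt2$ and write $|A_\pm|^2=|\bm A|^2(1\pm v)/2$. Then $|\bm A\cdot\bm A|^2=|\bm A|^4(1-v^2)$, and the volume element is proportional to $u\,du\,dv$. Thus
\begin{equation}
\mathcal F_3(X)=\frac43\,\frac{I_2(X)}{I_1(X)},\qquad
I_j(X)=\int_0^1dv\int_0^\infty du\,u^j\,e^{2Xu-(4/3-b+bv^2)u^2}.
\end{equation}

For $X\to-\infty$, we have $\mathcal F_d\simeq2(d-1)/(d|X|)$, which matches Eq.~\eqref{eq:pole}. At threshold,
\begin{equation}
f_{11}\simeq-0.81\,N^{-1/2}\quad(d=2),\qquad f_{11}\simeq-1.04\,N^{-1/2}\quad(d=3).
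\end{equation}
For $X\gg1$, the force becomes independent of $N$. For disks it is $-2\varepsilon/(2-b)\simeq-\frac{30}{29}\varepsilon$. The factor $30/29$ is the one found by Soto \emph{et al.}\ \cite{soto} for the squared amplitude of the deterministic shear state, which is an independent check of Eq.~\eqref{eq:amp}.

\section{Discussion and conclusions}\label{sec:disc}

We have obtained the leading Casimir-like stress of the HCS in a periodic cell of arbitrary shape. It is carried by the convective momentum flux and is fixed by the two wave numbers $k_m$ and $k_0$. The enhanced shear modes and the suppressed sound modes act in the same direction. Together they favor equal sides when the angles are held fixed, and they tilt the cell when the angles are free.

The difference from Eq.~\eqref{eq:jrk} can be located precisely. That formula comes from the sum of $(k_1^2-k_2^2)/(k^2+k_0^2)$ over the modes, with a prefactor of order $\zeta_0/N$. By the cancellation lemma, this sum stays bounded under a smooth isotropic cutoff, however large the cutoff is. In Appendix C of Ref.~\onlinecite{jrk}, the cutoff on $k$ is replaced by a common bound on the mode numbers $|n_1|$ and $|n_2|$. This region is a rectangle in $\bm k$ space, over which $Y_{11}$ does not average to zero when $\cL_1\ne\cL_2$. The sum then grows with the cutoff. As a result, Eq.~\eqref{eq:jrk} stays finite when $N\to\infty$ at fixed $\cL_i$ and $\alpha$. That is the Boltzmann limit, in which fluctuations disappear and the stable HCS is isotropic. Equation~\eqref{eq:main} vanishes there as $1/N$. Varying the density at fixed $\cL_i$ and $\alpha$ would therefore distinguish the two predictions.

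JRK report a force that vanishes for the square, is opposite on the two pairs of walls, and decreases with the length normal to the wall. All three features follow from Sec.~\ref{sec:rect}. Their runs have $\alpha=0.85$ and $\cL_2=1$ or $2$, which is outside the regime $q\ll1$, and we make no quantitative comparison with them.

Our results are consequences of fluctuating hydrodynamics and are not derived from the particle dynamics. They give the leading order in the dissipation; the next order requires Burnett terms. The renormalization of the transport coefficients by mode coupling, which is logarithmic for disks, is neglected. The crossover of Sec.~\ref{sec:crit} assumes a dilute gas and a single longest side. We have not determined the optimal oblique cell in three dimensions, although property (iv) shows that it is not the cube.

\appendix

\section{Computation of the structure factors}\label{app:S}

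The equations and the noise covariances are real, so all stationary covariances are real and can be computed with real noises. A noise with parameters $Q$ and $\tau$ solves $(1+\tau\partial_s)W=\sqrt Q\,\Xi$, where $\Xi$ is a unit white noise. Equation~\eqref{eq:Sperp} follows by integrating Eq.~\eqref{eq:l0}. Stationarity of $\mean{|\delta\rho|^2}$ and Eq.~\eqref{eq:l1} give $\mean{\delta\phi\,\delta\rho^*}=0$.

Eliminating $\delta\rho$ and $\delta p$ from Eqs.~\eqref{eq:l1}--\eqref{eq:l3} gives
\begin{equation}\label{eq:transfer}
P(\partial_s)\,\delta\phi=\partial_s(\partial_s+\gamma)W_\parallel-\tfrac k2\,\partial_s\mathcal E .
\end{equation}
Let $x(s)$ be the stationary solution of $(1+\tau\partial_s)P(\partial_s)x=\Xi$, that is,
\begin{equation}
\tau x''''+e_1x'''+e_2x''+e_3x'+c_3x=\Xi ,
\end{equation}
with $e_1=1+\tau c_1$, $e_2=c_1+\tau c_2$, and $e_3=c_2+\tau c_3$. Denote by $m_j$ the variance of the $j$th derivative of $x$. Multiplying the equation by $x'$, $x''$, and $x'''$ in turn and averaging, we find
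\begin{equation}
e_1m_2=e_3m_1,\qquad \tau m_3=e_2m_2-c_3m_1,\qquad e_1m_3-e_3m_2=\frac1{2\tau}.
\end{equation}
Since $e_1e_2e_3-e_1^2c_3-\tau e_3^2=\Delta\hat P(\tau)$, the solution is
\begin{equation}
m_1=\frac{1+\tau c_1}{2\Delta\hat P(\tau)},\qquad m_2=\frac{c_2+\tau c_3}{2\Delta\hat P(\tau)}.
\end{equation}
White noise is the limit $\tau\to0$. By Eq.~\eqref{eq:transfer}, the response of $\delta\phi$ to $W_\parallel$ is $\sqrt{Q_\parallel}\,(x''+\gamma x')$, with variance $Q_\parallel(m_2+\gamma^2m_1)$. The response to a part of $\mathcal E$ with intensity $Q$ has variance $k^2Qm_1/4$. Twice the sum of these variances is Eq.~\eqref{eq:Spar}.

Stationarity of $\mean{|\delta\phi|^2}$ and Eq.~\eqref{eq:l2} give $k\mean{\delta\phi\,\delta p^*}=2\langle\delta\phi\,W_\parallel^*\rangle-\nu S_\parallel$. The average on the right is $Q_\parallel/(2\tau_w)$ times the transfer function $z(z+\gamma)/P(z)$ at $z=1/\tau_w$. This is Eq.~\eqref{eq:cross}.

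We now derive Eq.~\eqref{eq:small}. The orders defined by Eq.~\eqref{eq:order} add under multiplication. The reciprocal of an $O_0$ function that is bounded away from zero is $O_0$. For $k\ge k_*$ we have $k_m^2/k^2\le r_0<1$, so $\zeta_0=O_2$ and $k^2/(k^2-k_m^2)=O_0$. With Eq.~\eqref{eq:Sperp}, this proves the expansion of $S_\perp$.

Next, $\nu$, $\gamma$, $\beta$, and $c_1$ are $O_2$, while $c_2=ck^2/2+O_4$, $c_3=O_4$, and $\hat P=1+O_2$. Moreover,
\begin{equation}
c\,c_1-\beta=\Big(c\eta_l+\frac{4Z^2\kappa}{d^2}\Big)k^2+Z\Big(g-\frac a2\Big)\zeta_0+O_4=cD\,(k^2+k_0^2)+O_4 .
\end{equation}
It follows that
\begin{align}
\Delta&=\nu\gamma c_1+\tfrac12k^2(c\,c_1-\beta)=\tfrac12cD\,k^2(k^2+k_0^2)+O_6,\\
\Delta\,S_\parallel&=\tfrac12c\eta_lk^4+\frac{2Z^2\kappa}{d^2}k^4+O_6=\tfrac12cD\,k^4+O_6 .
\end{align}
For small enough $\Lambda$, both $\Delta/k^4$ and $\hat P$ are bounded below by positive constants. Together with $c_1>0$ and $c_3>0$, this verifies the Routh-Hurwitz conditions, so the stationary state exists. Division gives the expansion of $S_\parallel$, and Eq.~\eqref{eq:cross} then gives $k\mean{\delta\phi\,\delta p^*}=O_2$.

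\section{Proof of the cancellation lemma}\label{app:sum}

Write $Y$ for any component of the tensor $\hat{\bm k}\hat{\bm k}-1/d$. Choose a smooth function $H$ of $k/q$ that vanishes for $k\le k_*$ and equals $1$ for $k\ge q$. For $n\ge0$, set $\psi_n(k)=H(k/2^n)-H(k/2^{n+1})$. This function is supported in $2^nk_*\le k\le2^{n+1}q$, and $\sum_n\psi_n=1$ at every nonzero wave vector.

Let $J_n=\psi_nMRY$ and $K=2^nq$. The derivatives of $J_n$ of order $l$ are bounded by $CK^{j-l}$, and its support has volume at most $CK^d$. After $l$ integrations by parts, its Fourier transform satisfies
\begin{equation}
|\hat J_n(\bm\ell)|\le CK^{j+d}(K\ell)^{-l}.
\end{equation}
Also $\hat J_n(0)=0$, because $Y$ has zero angular mean and the other factors are radial. For a fixed shape and $l>d$, the sum $\cV\sum_{\bm\ell\ne0}\ell^{-l}$ is a constant times $q^{l-d}$. Poisson summation therefore gives
\begin{equation}\label{eq:shell}
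\Big|\sum_{\bm k}J_n(\bm k)\Big|=\frac{\cV}{(2\pi)^d}\Big|\sum_{\bm\ell\ne0}\hat J_n(\bm\ell)\Big|\le C\,q^{\,j}\,2^{-n(l-d-j)} .
\end{equation}
Taking $l>d+|j|$ and summing over $n$ proves Eq.~\eqref{eq:lemma}.

Each shell contains finitely many wave vectors, and the bound \eqref{eq:shell} is uniform in $M$. If $M\to1$ pointwise, dominated convergence shows that the sum tends to $\sum_n\sum_{\bm k}\psi_nRY$, which does not involve the family of multipliers. For $M=\chi(k/\Lambda)$, only the shells with $2^{n+1}q>\Lambda/2$ differ from their limits. They contribute at most $Cq^j(q/\Lambda)^{l-d-j}$, and $l$ is arbitrary.

\section{An inequality for the theta function}\label{app:theta}

The monotonicity of $h$ is known; see Theorem 4.1 of Ref.~\onlinecite{fs}. Property (ii) needs the stronger form \eqref{eq:h}. We prove it with the same reduction to $x\ge1$ as in that reference.

Jacobi's identity $\vartheta(1/x)=\sqrt x\,\vartheta(x)$ gives $h(x)+h(1/x)=1/2$. Since $h>0$, it follows that $h<1/2$. It also follows that both $xh'$ and $h(1/2-h)$ are invariant under $x\to1/x$. It is therefore enough to consider $x\ge1$.

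Give the integer $n$ the probability $e^{-\pi xn^2}/\vartheta(x)$, and let $V=\pi xn^2$. Then $h=\mean V$, and differentiation gives $-xh'=\mean{V^2}-h^2-h$. For $x\ge1$ we have $V^2\ge\pi V$. Hence
\begin{equation}
-xh'\ge h\,(\pi-1-h)>h\left(\tfrac12-h\right).
\end{equation}

\section{Computation of the Casimir force for $d=2$}\label{app:2d}

For disks, Eq.~\eqref{eq:main} reads
\begin{equation}\label{eq:D1}
F_{11}=-\frac12\sum_{\bm k\ne0}^{\rm reg}(k_1^2-k_2^2)\left[\frac1{k^2-k_m^2}-\frac1{k^2+k_0^2}\right].
\end{equation}
The summand is $(k_m^2+k_0^2)(k_1^2-k_2^2)/k^4$ plus an absolutely summable remainder. With $r=\cL_1/\cL_2$,
\begin{equation}
\frac{k_1^2-k_2^2}{k^4}=\frac{\cL_1^2}{4\pi^2}\,{\rm Re}\,\frac1{(n_1+irn_2)^2}.
\end{equation}
Hecke's formula for the Eisenstein series of weight two \cite{zagier} states that
\begin{equation}
\lim_{z\to0^+}\sideset{}{'}\sum_{n_1,n_2}\frac{|n_1+irn_2|^{-2z}}{(n_1+irn_2)^2}
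=\sum_{n_2}\left[\sideset{}{'}\sum_{n_1}\frac1{(n_1+irn_2)^2}\right]-\frac\pi r ,
\end{equation}
where the primes exclude $n_1=n_2=0$. The multipliers on the left are admissible in the cancellation lemma. Hence the regularized sum in Eq.~\eqref{eq:D1} equals the iterated sum, taken over $k_1$ first, minus $(k_m^2+k_0^2)\cL_1\cL_2/(4\pi)$.

The summand of Eq.~\eqref{eq:D1} vanishes at $\bm k=0$, so this point can be included. For $z=-k_m^2$ and $z=k_0^2$ we use
\begin{equation}
\frac{k_1^2-q_n^2}{k_1^2+q_n^2+z}=1-\frac{2q_n^2+z}{k_1^2+q_n^2+z},\qquad
\sum_{k_1}\frac{2q_n^2+z}{k_1^2+q_n^2+z}=G_n(z).
\end{equation}
The constant terms cancel between the two values of $z$, and we obtain
\begin{equation}
F_{11}=\frac12\sum_{n\in\mathbb Z}\left[G_n(-k_m^2)-G_n(k_0^2)\right]+\frac{(k_m^2+k_0^2)\cL_1\cL_2}{8\pi}.
\end{equation}
Separating the term $n=0$ gives Eq.~\eqref{eq:2d}. The series converges because $G_n(z)=\cL_1|q_n|+O(|n|^{-3})$. Finally, Eq.~\eqref{eq:2dsmall} follows from $G_0'(0)=\cL_1^2/12$ and $G_n'(0)=-\cL_1^2/[4\sinh^2(\pi nr)]$ for $n\ne0$.

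\end{document}
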